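\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\pp}[1]{{\bf(P#1)}}
\newcommand{\Pee}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Optimal packings of Hamilton cycles in the random geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points in the unit square and insert the edges between them from the shortest to the longest. We prove that, with probability tending to $1$, the graph contains $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles at every moment of this process, where $\delta$ is its current minimum degree. Thus the hitting times for $k$ edge-disjoint Hamilton cycles and for minimum degree $2k$ coincide for all $k\le(n-1)/2$ simultaneously. This was previously known for fixed $k$. It answers, in a stronger form, a question asked by Krivelevich and M\"uller in 2009.
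\end{abstract}

\section{Introduction and statement of result}

Let $V=\{X_1,\dots,X_n\}$ consist of independent uniform points of $Q:=[0,1]^2$. The \emph{random geometric graph} $G(n,r)$ joins two points of $V$ when their Euclidean distance is at most $r$. For an increasing property $\mathcal P$, write $\rho_n(\mathcal P)$ for the smallest $r$ at which $G(n,r)$ has $\mathcal P$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

A Hamilton cycle uses two edges at each vertex, so $k$ edge-disjoint Hamilton cycles require minimum degree $\delta\ge2k$. We show that w.h.p.\ no other obstruction ever occurs.

\begin{theorem}\label{thm:main}
With high probability,
\[
\rho_n(k\text{ edge-disjoint Hamilton cycles})=\rho_n(\text{minimum degree}\ge2k)\quad\text{for all }1\le k\le(n-1)/2.
\]
Equivalently, w.h.p.\ $G(n,r)$ has $\lfloor\delta(G(n,r))/2\rfloor$ edge-disjoint Hamilton cycles for all $r\ge0$ simultaneously.
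\end{theorem}

Krivelevich and M\"uller~\cite{KM} proved the case $k=1$. They closed their paper by asking whether, for each sequence $(r_n)_n$, the graph $G(n,r_n)$ w.h.p.\ has $\lfloor\delta/2\rfloor$ edge-disjoint Hamilton cycles, a property they denote by $H_\delta$. Theorem~\ref{thm:main} gives a positive answer, with one exceptional event for all radii. Together with the asymptotics of the minimum degree (Lemma~\ref{lem:low} below) it determines the size of the packing. Put $H(x):=x\ln x-x+1$, with $H(0)=1$.

\begin{corollary}
Suppose that $r_n\le1$ and $\pi nr_n^2/\ln n\to c\in(1,\infty]$, and let $a\in(0,\frac12]$ satisfy $H(a)=\max\{1/c,H(\frac12)\}$. Then w.h.p.\ the largest number of edge-disjoint Hamilton cycles in $G(n,r_n)$ is $(a/4+o(1))\pi nr_n^2$.
\end{corollary}

The sharp threshold for Hamiltonicity of $G(n,r)$ was found by D\'iaz, Mitsche and P\'erez~\cite{DMP}. The hitting time result for one cycle, asked for by Penrose~\cite{Pbook}, was obtained independently in~\cite{KM}, by Balogh, Bollob\'as and Walters (see the joint paper~\cite{BBKMW}), and by P\'erez-Gim\'enez and Wormald. The strongest earlier packing result that we know of is due to M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW}. They treat every \emph{fixed} $k$, also in higher dimensions and for other norms, and we use their theorem for bounded $k$. More recently, Ignasiak and Lichev~\cite{IL} obtained a hitting time result for one cycle when the points are added one at a time. For the binomial random graph, fixed $k$ was settled by Bollob\'as and Frieze~\cite{BF}, and the proof of $H_\delta$ for all edge probabilities was completed in~\cite{KKO,KS,KO}.

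Here is an outline of the proof. Just above the connectivity threshold, $\delta$ is much smaller than the number of points in a typical small cell. There we follow the scheme of~\cite{DMP,KM,MPW}: cover the few badly connected clusters by linear forests, and complete these to cycles. What is needed in addition is control of the clusters that is uniform in $k$. For larger radii $\delta$ is a constant fraction of the typical degree, so the cycles use a constant fraction of all edges and we build them together. The main task is to find a fractional $\delta$-regular spanning subgraph, robustly. For small $r$ we reduce this to an inequality about discs with separated centres, and for $r$ bounded away from $0$ we use reflections in the sides of the square. We then contract small cells, round the fractional solution, split it into connected pieces, and recover Hamilton cycles by Hilton's method of detachments~\cite{Hilton}, in the form given by Bahmanian and Rodger~\cite{BR}.

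\section{The proof}

Set $r_*:=\sqrt{\ln n/\pi n}$. We rely on the following known facts about $G(n,r)$. The first comes from Theorem~8.4 of~\cite{Pbook}, and the second combines~\cite{MPW} with~\cite{Pconn}.

\begin{theorem}\label{thm:known}
W.h.p.\ $\delta(G(n,r_*))\le1$. For each fixed $k$, w.h.p.\ the hitting radii for $k$ edge-disjoint Hamilton cycles and for minimum degree at least $2k$ are equal.
\end{theorem}

We also need a detachment theorem. Loops contribute two to degrees, and two disjoint vertex sets are \emph{fully joined} if all edges between them are present.

\begin{theorem}[\cite{BR}]\label{thm:detach}
Let $\mathcal C$ be a partition of the vertices of a graph $G$ into cliques. Let $A_1,\dots,A_k$ be connected multigraphs with vertex set $\mathcal C$, in each of which every $P\in\mathcal C$ has degree $2|P|$. Suppose that together they have at most $\binom{|P|}2$ loops at $P$, at most $|P||P'|$ edges between fully joined classes $P\ne P'$, and no other edges. Then $G$ has $k$ edge-disjoint Hamilton cycles.
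\end{theorem}

This is Theorem~3.1 of~\cite{BR}, applied so as to split each $P$ into $|P|$ vertices. Its conclusions (A3) and (A5) make the resulting graph a subgraph of $G$, while (A2) and (A7) make each colour class $2$-regular and connected.

Write $B(z,s)$ for the closed disc of radius $s$ about $z$. Given $r\in[r_*,6/5]$, let $G=G(n,r)$ and define $\nu$, $a\in[0,\frac12]$ and $d_*$ by
\[
\nu:=\frac{\pi nr^2}4,\qquad H(a)=\max\{(r_*/r)^2,H(\tfrac12)\},\qquad d_*:=2an\cdot\area(B(0,r)\cap Q).
\]
Then $a\nu\le d_*\le2a\nu\le\nu$, and $d_*=2a\nu$ if $r\le1$. For a function $g$ put
\[
\mu(g):=\sum_{v\in V}g(v),\qquad \alpha(g):=\frac4{\pi r^2}\int_Qg,
\]
and identify sets with their indicator functions. Thus $\alpha$ measures area inside $Q$ in units of a quarter disc, and $\mu(g)$ has mean $\nu\alpha(g)$.

A function $g:\mathbb R^2\to[-M,M]$ is \emph{$M$-simple with centre $z\in Q$} if it vanishes outside $B(z,Mr)$ and its value is determined by membership in at most $M$ discs and halfplanes. Consider the following properties.

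\begin{enumerate}
\item[\pp1] $\mu(g)\ge\nu\big(\alpha(1-e^{-g})-4H(a)-1/M\big)$ for every $M$-simple $g$.
\item[\pp2] The same holds with $2H(a)$ in place of $4H(a)$ if the centre of $g$ lies on $\partial Q$.
\item[\pp3] $|\mu(g)-\nu\alpha(g)|\le\nu/M$ for every $M$-simple $g$ centred at a corner of $Q$.
\item[\pp4] $\delta(G)\le d_*+\nu/M$.
\end{enumerate}

\begin{proposition}\label{prop:P}
There is a sequence $M=M(n)\to\infty$ such that w.h.p.\ \pp1--\pp4 hold for all $r\in[r_*,6/5]$.
\end{proposition}

Close to $r_*$ we need finer information. Fix the absolute constants $t_0:=(e\cdot100^{20})^{10}$ and $x_0:=1/(20\pi t_0)$. A \emph{$D$-trap} is a set $W\subseteq V$ of at least $D/5$ points, of diameter at most $x_0r$ and at distance at least $10r$ from the corners, such that each vertex of $W$ has at most $10D$ neighbours outside $W$, and fewer than $D$ vertices outside $W$ are adjacent to all of $W$. Distances and diameters are always Euclidean.

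\begin{proposition}\label{prop:trap}
Let $D_0=D_0(n)\to\infty$. W.h.p., for all $r\in[r_*,2r_*]$ and all integers $D$ with $D_0\le D\le\min\{\delta(G(n,r)),\ln n\}$, the graph $G(n,r)$ has no $D$-trap.
\end{proposition}

The rest of the argument is deterministic, and consists of three results.

\begin{theorem}\label{thm:sparse}
There is $\tau\in(0,\frac1{10})$ such that the following holds for all large $n$ and $M$. If $r_*\le r\le(1+\tau)r_*$, \pp1--\pp4 hold, $D:=2\lfloor\delta(G)/2\rfloor\ge20$ and there is no $D$-trap, then $G$ has property $H_\delta$.
\end{theorem}

\begin{theorem}\label{thm:middle}
For every $\tau\in(0,1)$ the following holds for all large $n$ and $M$. If $(1+\tau)r_*\le r\le6/5$ and \pp1--\pp4 hold, then $G$ has property $H_\delta$.
\end{theorem}

\begin{lemma}\label{lem:dense}
For large $n$, every $n$-vertex graph with at least $3n/4$ vertices of degree $n-1$ has property $H_\delta$.
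\end{lemma}

Before proving these five statements, we deduce the main theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:known} we may ignore $r<r_*$. By the same theorem, if $D_0\to\infty$ slowly enough, then w.h.p.\ $H_\delta$ holds at all radii with $2\lfloor\delta/2\rfloor\le D_0$. Take $\tau$ from Theorem~\ref{thm:sparse} and assume the conclusions of Propositions~\ref{prop:P} and~\ref{prop:trap}. For $r\le(1+\tau)r_*$ we have $\delta\le\ln n$ by \pp4, so Theorem~\ref{thm:sparse} covers the remaining radii in this range. Theorem~\ref{thm:middle} covers $(1+\tau)r_*\le r\le6/5$.

The points of $Q$ at distance more than $6/5$ from a given corner lie in a right triangle with legs $1-\sqrt{0.44}$ at the opposite corner. The four triangles have total area less than $0.23$. So w.h.p.\ Lemma~\ref{lem:dense} applies for all $r\ge6/5$.
\end{proof}

We turn to the two probabilistic statements. We use two standard comparisons with a Poisson process of intensity $n$ on $Q$, both obtained by conditioning on the number of points. Passing from the Poisson process to $n$ uniform points multiplies the probability of any event by $O(\sqrt n)$. For an event determined by a region of area at most $\frac12$, passing to $n-2$ uniform points multiplies it by $O(1)$.

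\begin{proof}[Proof of Proposition~\ref{prop:P}]
It suffices to treat each fixed $M$. Fix $\eta>0$ small in terms of $M$, and cover $[r_*,6/5]$ by $O(\ln n)$ intervals $[s,2s]$. For each interval cut $Q$ into congruent squares of side between $\eta s/2$ and $\eta s$. If $g$ is $M$-simple for some $r\in[s,2s]$, let $g^-$ equal on each square the infimum of $g$, rounded down to a multiple of $\eta$. The support of $g$ meets $O_M(\eta^{-2})$ squares, and $g$ is constant on all but $O_M(\eta^{-1})$ of them. Hence $\alpha(g-g^-)$ and $\alpha(e^{-g^-}-e^{-g})$ are $O_M(\eta)$.

Since $\mathbb Ee^{-\mu(g^-)}\le\exp\big(-n\int_Q(1-e^{-g^-})\big)$, Markov's inequality gives
\[
\Pee\Big[\mu(g^-)\le n\int_Q(1-e^{-g^-})-b\ln n\Big]\le n^{-b}.
\]
For each interval there are $O(n)$ possible functions $g^-$, and $O(\sqrt n)$ if the centre lies on $\partial Q$. Take $b=1+\eta$ and $b=\frac12+\eta$ respectively. As $\ln n\le4H(a)\nu$, a union bound gives \pp1 and \pp2. Only $O(1)$ squares per interval lie within $2Ms$ of a corner. By Chernoff's bound, w.h.p.\ each of them contains $1\pm\eta$ times its expected number of points. Applying this to $g^-$ and $(-g)^-$ gives \pp3.

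For \pp4, fix a small $\sigma>0$. By \pp3, with a larger $M$, some vertex lies in $B(0,\sigma r)$, and its degree is at most $n\cdot\area(B(0,r)\cap Q)+3\sigma\nu$. This settles the case $a=\frac12$. Otherwise $r=tr_*$ with $1\le t\le H(\frac12)^{-1/2}$. Since $\delta$ is monotone in $t$ and $d_*/\ln n=at^2/2$ is continuous in $t$, it suffices to consider finitely many fixed $t$.

Take $a'>a$ close to $a$, and then $\sigma$ so small that $(1+\sigma)^2H(a')<H(a)$. Place $\Omega(1/r)$ disjoint half-discs of radius $(1+\sigma)r$ along the bottom side. The number of Poisson points in each has mean $\lambda=2(1+\sigma)^2\nu$. It equals $\lfloor a'\lambda\rfloor$ with probability $e^{-\lambda H(a')-o(\ln n)}\ge n^{-1/2+\Omega(1)}$. Given this, with probability $1-o(1)$ one of the points lies within $\sigma r$ of the centre, and so has degree at most $a'\lambda$. All the half-discs fail with probability $\exp(-n^{\Omega(1)})$, and \pp4 follows.
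\end{proof}

The next proof is a first moment calculation for close pairs, in the spirit of~\cite{Pconn}.

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Let $20\le D\le\ln n$. Let $p(z,s)$ be the probability that $B(z,s)$ contains fewer than $D$ Poisson points. Then $E(s):=n\int_Qp(z,s)\,dz$ is the expected number of Poisson points of degree less than $D$ at radius $s$.

Suppose that $s\le2r_*$ and $E(s)\ge200D\ln n$. Cut $Q$ into congruent squares of side between $s/3$ and $s/2$. Each spans a clique, so it contains at most $D$ points of degree less than $D$. The probabilities that the squares contain such a point therefore sum to at least $200\ln n$. These events are independent for squares whose positions agree modulo $10$ in both coordinates, so none occurs with probability at most $n^{-2}$. Thus $\Pee[\delta(G(n,s))\ge D]=O(n^{-3/2})$.

Let $s=s(D)$ be the least radius in $[r_*,2r_*]$ with $E(s)\le200D\ln n$. By the last paragraph and continuity of $E$, w.h.p.\ the following holds for all $D$: if $r\in[r_*,2r_*]$ and $\delta(G(n,r))\ge D$, then $s$ exists and $r\ge s$.

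Suppose that $W$ is a $D$-trap at such a radius $r$. Let $u,v\in W$ realise its diameter $y\le2x_0s$, with $v$ at least as far from $\partial Q$ as $u$. Let $Z_1,\dots,Z_4$ count the points other than $u,v$ in the disjoint regions
\[
B(u,y),\qquad B(u,s-y)\setminus B(u,y),\qquad B(u,s)\setminus B(u,s-y),\qquad B(v,s)\setminus B(u,s).
\]
As $W\subseteq B(u,y)$, we have
\begin{equation}\label{eq:pair}
Z_1\ge D/10,\qquad Z_2<D,\qquad Z_3+Z_4\le20D.
\end{equation}
These conditions do not involve $r$. For fixed $u,v$ the Poisson means satisfy $\lambda_1\le\pi ny^2$, $\lambda_3\le2\pi nsy$ and $\lambda_4\ge nsy/2$. For the last bound, note that the half of $B(v,s)$ facing away from $u$ consists of two quarter discs. One of them lies in $Q$, by our labelling and the distance from the corners, and its part outside $B(u,s)$ has area at least $sy/2$.

For the Poisson process the three events in~\eqref{eq:pair} are independent. Their probabilities are at most
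\[
t_0^{-D/10}e^{(t_0-1)\lambda_1},\qquad e^{\lambda_1+\lambda_3}p(u,s),\qquad100^{20D}e^{-0.99(\lambda_3+\lambda_4)}.
\]
The first and third bounds are Markov's inequality, and the second holds because $p(u,s)\ge\Pee[Z_2<D,\ Z_1=Z_3=0]$. Since $t_0\lambda_1\le nsy/10$, the product is at most $p(u,s)e^{-D-nsy/4}$. So the expected number of such pairs in $V$ is
\[
O\Big(E(s)e^{-D}\,n\int_0^\infty ye^{-nsy/4}\,dy\Big)=O\Big(\frac{E(s)e^{-D}}{ns^2}\Big)=O(De^{-D}).
\]
The sum over $D\ge D_0$ tends to $0$.
\end{proof}

From now on we assume \pp1--\pp4. All other parameters are fixed before $n$ and $M$ are taken large, and $o(1)$ refers to $\min\{n,M\}\to\infty$, uniformly in $r$. We say \emph{simple} for $O(1)$-simple. A simple function supported within distance $O(r)$ of $\partial Q$, or of a corner, can be regarded as centred there. For a simple set $W$ and fixed $K>0$, \pp1 applied to $-K1_W$ gives
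\begin{equation}\label{eq:upper}
\mu(W)\le\nu\,(e^K\alpha(W)+5)/K.
\end{equation}
In particular a disc of radius $r$ contains at most $16\nu$ vertices, and $\mu(W)/\nu$ is as small as we wish if $\alpha(W)$ is small enough.

Given $\eta,\zeta>0$, cut $Q$ into $\lceil1/\eta r\rceil^2$ congruent square \emph{cells}. A cell is \emph{heavy} if it contains at least $\zeta\nu$ vertices, and \emph{light} otherwise. Two cells, possibly equal, are \emph{linked} if every point of one is within $r$ of every point of the other. This defines a graph on the heavy cells. The next lemma is a version of the structural results of~\cite{KM,MPW}, and its argument with extreme points is taken from there.

\begin{lemma}\label{lem:cells}
For every $x\in(0,1)$ there are $\eta,\zeta>0$ such that the graph of heavy cells has a component $\Gamma$ with the following properties, where a cell is called \emph{bad} if it is linked to no cell of $\Gamma$.
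\begin{enumerate}
\item[(i)] Two cells of $\Gamma$ within distance $3r$ are joined by a path of length $O(\eta^{-2})$ in $\Gamma$.
\item[(ii)] No bad cell is within $10r$ of a corner, and the union of two bad cells within distance $10r$ of each other has diameter at most $xr$.
\item[(iii)] If $r\ge(1+x)r_*$, there are no bad cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta$ small in terms of $x$, and $\zeta$ small in terms of $\eta$. Implied constants in this proof are absolute. By \pp3, all cells within $10^7r$ of a corner are heavy. This proves the lemma if $r\ge10^{-7}$, so assume otherwise. Let $W$ be a simple set of diameter at most $10^6r$ that is covered by light cells. Applying \pp1 and \pp2 to $\ln(1/\eta)1_W$ gives
\begin{equation}\label{eq:light}
\alpha(W)\le4H(a)+O(\eta),\quad\text{and}\quad\alpha(W)\le2H(a)+O(\eta)\ \text{ if $W$ is within $10^6r$ of $\partial Q$.}
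\end{equation}

Call $z\in Q$ \emph{exposed} if $B(z,r/20)$ meets no heavy cell. Such a disc has $\alpha\ge1/400$. By~\eqref{eq:light}, a region of diameter $10^4r$ contains at most $2000$ exposed points at mutual distances more than $r/10$. So its exposed points project onto a set of length at most $400r$ on each axis.

Cut $Q$ into congruent square blocks of side between $500r$ and $1000r$. For a block $P$, let $P^+$ be the union of $P$ and the blocks touching it. A \emph{road} of $P$ is a horizontal or vertical segment that crosses $P^+$ and has no exposed point. Every row and every column of blocks in $P^+$ contains a road of $P$. The roads of $P$ form a connected set, which meets the roads of each block sharing a side with $P$. Hence the heavy cells within $r/20$ of the roads lie in one component $\Gamma$, and every cell within $r/2$ of a road is linked to one of these cells.

The roads of $P$ separate $P$ from $Q\setminus P^+$. So a path of heavy cells that starts at $P$ and leaves $P^+$ first passes within $r/2$ of a road of $P$. Consequently every component other than $\Gamma$ has diameter less than $10^4r$. It also follows that two cells as in (i) are joined, via the roads, by a path staying within distance $O(r)$ of them. This proves (i).

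Now take two bad cells, possibly equal, within distance $10r$. Let $Z$ be their union together with all components containing a cell linked to either of them. Then $Z$ has diameter at most $10^5r$, and the points of $Q\setminus Z$ within $r':=(1-3\eta)r$ of $Z$ lie in light cells. Hence $Z$ is more than $10^6r$ from the corners. It is within $r$ of at most one side, which we take to be the bottom.

Let $y$ be the minimum of $r/2$ and the longer side of the axis-parallel bounding box of $Z$. We define a set $W$ using discs of radius $r'$ about extreme points of $Z$. If the longer side is horizontal, take the upper left quarter disc at a leftmost point, the upper right quarter disc at a rightmost point, and the part of the upper half-disc at a highest point that lies directly above the box. If it is vertical, take the upper half-disc at a highest point, and the part of the right half-disc at a rightmost point that is level with the box. In both cases the last piece contains a $y/2$ by $r/2$ rectangle. If no side of $Q$ is within $r$ of $Z$, add the lower half-disc at a lowest point. The interiors of these pieces are disjoint and covered by light cells, so~\eqref{eq:light} yields
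\[
j(1-3\eta)^2+\frac y{\pi r}\le jH(a)+O(\eta)\qquad\text{for $j=2$ or $j=4$.}
\]
As $H(a)\le1$, we get $y=O(\eta r)$ and $H(a)\ge1-O(\eta)$. These give (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Apply Lemma~\ref{lem:cells} with $x=x_0$, and write $D=2k$. Each cell is linked to at most $\Lambda=O(\eta^{-2})$ cells. Since $a\to0$ as $\tau\to0$, \pp4 lets us choose $\tau$ so that $1000\Lambda D\le\zeta\nu$. By (ii), the vertices in bad cells form \emph{clusters} of diameter at most $x_0r$, at mutual distances more than $10r$.

A \emph{cover} of a vertex set $W$ is a family of $k$ edge-disjoint linear forests in $G$, without isolated vertices, such that every edge meets $W$ and every vertex of $W$ has degree two in every forest.

\begin{claim}\label{clm:cover}
Every cluster $Z$ has a cover in which each forest has at most $4D$ vertices outside $Z$.
\end{claim}

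\begin{proof}[Proof of Claim~\ref{clm:cover}]
First suppose that $W\subseteq Z$ has $m\ge D$ vertices and that there is a matching of size $D$ between $W$ and $V\setminus W$. Identify the clique $W$ with $\mathbb Z_m$, and take Walecki's Hamilton paths $i,i+1,i-1,i+2,\dots$ for $0\le i<k$. The edges of the $i$th path have sum $2i$ or $2i+1$, so the paths are edge-disjoint. Their $D$ ends $i$ and $i+\lceil m/2\rceil$ are distinct. Choose the identification so that these are the matched vertices, and append the matching edges. This gives a cover of $W$ by $k$ paths.

If $|Z|\ge2D$, this applies to $W=Z$. Otherwise K\"onig's theorem would give a set $C$ of fewer than $D$ vertices meeting all edges leaving $Z$, and $Z\setminus C$ would be a $D$-trap.

So let $|Z|<2D$. Let $W$ consist of the vertices of $Z$ of degree at most $10D$, and put $j=|W|$. We first find a cover of $W$.

If $j\ge D/5$ then, since $W$ is not a trap, it has $D$ common neighbours $b_l$, $l\in\mathbb Z_D$, outside $W$. If $j\ge D$ we use the construction above. If $j<D$ we write $W=\{w_0,\dots,w_{j-1}\}$ and use the paths $b_{2i}w_0b_{2i+1}w_1\dots w_{j-1}b_{2i+j}$ for $0\le i<k$.

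If $j<D/5$, colour the edges inside $W$ properly with colours from $\{1,\dots,k\}$, and treat the vertices $w\in W$ in turn. To have each colour twice, $w$ needs a multiset of $m=D-j+1$ further colours, and it has at least $m$ neighbours outside $W$. We match these colours to $m$ such neighbours so that no neighbour receives a colour it already has. Each element on either side is incompatible with at most $2(j-1)\le m/2$ elements on the other, so Hall's theorem provides the matching. In the end each colour class is a matching in $W$ together with pendant edges, and hence a linear forest.

Finally, whenever some $v\in Z\setminus W$ has degree less than two in some forest, join it by an unused edge to a vertex outside $Z$ that is not yet in that forest. A forest never has more than $2|Z|<4D$ vertices outside $Z$. So at most $2D+4D+D$ of the more than $10D$ neighbours of $v$ are excluded.
\end{proof}

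Taking unions over the clusters, we obtain edge-disjoint linear forests $F_1,\dots,F_k$. We extend them to Hamilton cycles one at a time. While extending $F_i$ we forbid the edges of the other $k-1$ forests or cycles, which is fewer than $D$ edges at each vertex. A vertex is \emph{new} if it has not yet been used for the current cycle.

In each cell outside $\Gamma$ with at least $3D$ new vertices, join them into one path, using Dirac's theorem. Regard all other new vertices outside $\Gamma$ as trivial paths. Together with $F_i$, this gives disjoint paths covering all vertices outside $\Gamma$. No end lies in a bad cell, and each cell contains at most $10D$ ends, counting trivial paths twice. Extend each path at both ends by an edge to a new vertex in a linked cell of $\Gamma$.

View these paths as the edges of a multigraph on $\Gamma$. Add each edge of a spanning tree of $\Gamma$ once or twice, working inwards from the leaves, so that all degrees become even. Represent each added edge by a permitted edge of $G$ between two new vertices of the corresponding cells. An Euler tour of this connected multigraph pairs up the ends in each cell of $\Gamma$, of which there are at least two and at most $12\Lambda D$.

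In each cell, join all pairs but one through distinct new common neighbours. The last pair and the remaining new vertices span a graph on $m\ge\zeta\nu/2$ vertices with minimum degree at least $m-D\ge(m+1)/2$. By Ore's theorem this graph has a Hamilton path between the last pair. The result is a Hamilton cycle containing $F_i$.
\end{proof}

It takes three more lemmas to prove Theorem~\ref{thm:middle}. In all of them $\tau$ is fixed, $(1+\tau)r_*\le r\le6/5$, and constants may depend on $\tau$. Thus $a$ is bounded away from $0$ and $d_*=\Theta(\nu)$. We repeatedly use the identity $1-b-H(b)=b\ln(1/b)$.

The first lemma says that very few vertices have nearly minimum degree. The asymptotics of $\delta$ are classical (see Chapter~7 of~\cite{Pbook}), but we need them uniformly in $r$. Put
\[
L(s):=\{v\in V:d_G(v)\le d_*+s\nu\}.
\]

\begin{lemma}\label{lem:low}
We have $\delta(G)=d_*+o(\nu)$. Moreover, there is a constant $C$ such that for every $K$ and every sufficiently small fixed $s>0$, two vertices of $L(s)$ within distance $r/2$ are within distance $Csr$, and every disc of radius $r$ contains at most $s\nu/K$ vertices of $L(s)$.
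\end{lemma}

\begin{proof}
The upper bound on $\delta$ is \pp4. As $K$ is arbitrary, it suffices to prove the last assertion for sets of diameter $r/2$.

Suppose first that $v$ is within $10r$ of a corner. Then $d_G(v)=n\cdot\area(B(v,r)\cap Q)+o(\nu)$ by \pp3. By symmetry let $v=(x,y)$ with $y\le x\le\frac12$. The interval $[x-w,x+w]$ meets $[0,1]$ in length $\min\{w,1\}+\max\{0,\min\{x,w,1-w\}\}$. Applied to vertical chords, this shows that moving $v$ to $(x,0)$ does not increase the area. Applied to horizontal chords, with a gain from those at heights between $0.7r$ and $0.8r$, it then gives
\[
d_G(v)\ge d_*+n\cdot\frac r{10}\min\Big\{x,\frac r{10}\Big\}-o(\nu).
\]
So $d_G(v)\ge d_*-o(\nu)$, and if $v\in L(s)$ then $v$ is within $O(sr)$ of a corner. By \pp3 there are $O(s^2\nu)$ such vertices. This proves all assertions near the corners.

Now let $v$ be farther than $10r$ from the corners, so that $r<1/10$ and $d_*=2a\nu$. Put $\theta=\ln(1/a)$. Applying \pp1 to $\theta1_{B(v,r)}$ gives
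\begin{equation}\label{eq:interior}
\mu(B(v,r))\ge2d_*-o(\nu)\qquad\text{if }B(v,r)\subseteq Q,
\end{equation}
and such a $v$ is not in $L(s)$. So assume that $v$ is within $r$ of the bottom side. Let $U_v\subseteq Q$ be the upper half of $B(v,r)$. Applying \pp2 to $\theta1_{U_v}$ gives $d_G(v)\ge d_*-o(\nu)$.

Let $u,v\in L(s)$ be within distance $r/2$, and put $\sigma=\alpha(U_u\setminus U_v)$. The two half-discs are translates of a convex set containing a disc of diameter $r$, so $\sigma=\Omega(\|u-v\|/r)$. Applying \pp2 to $\frac\theta2(1_{U_u}+1_{U_v})$ gives
\[
\theta(2a+s)\ge2a\theta+\sigma(1-\sqrt a)^2-o(1).
\]
Hence $\|u-v\|\le Csr$. Finally let $Z=B(v,Csr)$, and apply \pp2 to $\theta1_{U_v}-K'1_Z$ for a large constant $K'$. This gives
\[
K'\mu(Z)\le\nu\big(\theta s+4C^2s^2e^{K'}+o(1)\big),
\]
so $\mu(Z)\le2\theta s\nu/K'$ once $s$ is small enough.
\end{proof}

The second lemma is the geometric core of the proof. Put $c_q:=(q+1)^2/(4q)$, so that $c_2=\frac98$, $c_3=\frac43$ and $c_5=\frac95$.

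\begin{lemma}\label{lem:discs}
There are $c,r_0>0$ such that the following holds if $r\le r_0$. Let $I$ be an independent set of $m\ge2$ vertices such that $\bigcup_{v\in I}B(v,r)$ is connected, and let $h=\sum_{v\in I}1_{B(v,r)}$. Then for some $q\in\{2,3,5\}$,
\[
\mu(\min\{q,h\})\ge(1+c)\,c_q\,m\,d_*.
\]
\end{lemma}

\begin{proof}
Two points of $I$ in $B(z,r)$ subtend an angle greater than $\pi/3$ at $z$. Hence $h\le5$. For the same reason we have the following observation.
\begin{quote}
$(*)$ Suppose the points of $I$ are added in increasing order of their inner product with a vector $e$. Then adding $v$ raises $\min\{3,h\}$ by one on the \emph{forward half-disc} $\{z\in B(v,r):(z-v)\cdot e>0\}$.
\end{quote}
Indeed, all points added so far lie in an open halfplane bounded by a line through $z$, so at most three of them lie in $B(z,r)$. Set $m_0=2\cdot10^6$ and $r_0=1/(100m_0)$.

\step{Case 1: $m\ge m_0$.}
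Call $v\in I$ \emph{poor} if $\mu(B(v,r))<1.9\nu$. Consider $p$ poor points in a disc of radius $2m_0r$, none within $2r$ of a corner. Each of their discs has $\alpha\ge2$. Let $g$ be $1/100$ times the sum of the indicators of these discs. Then $g\le0.05$, so $1-e^{-g}\ge0.975g$, and \pp1 gives $0.019p\ge0.0195p-5$. Thus $p\le10^4$.

At most $100$ points of $I$ are within $2r$ of a corner, so each point of $I$ is within $2m_0r$ of at most $2\cdot10^4$ poor points. By connectedness, each poor point is within $2m_0r$ of at least $m_0$ points of $I$. Hence at most $m/100$ points are poor. So $\mu(h)\ge1.88m\nu\ge1.88md_*$, and $q=5$ works.

\smallskip
From now on $m<m_0$. Then $h$ is simple, and the discs cannot meet two opposite sides of $Q$. As $m$ takes finitely many values, the strict inequalities below give a uniform $c$.

\step{Case 2: the discs meet no side.}
By~\eqref{eq:interior}, $\mu(h)\ge(2-o(1))md_*$, and $q=5$ works.

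\step{Case 3: the discs meet two sides.}
Let these be the sides through the origin. By \pp3 and $d_*\le\nu$, it suffices to show that $\alpha(\min\{q,h\})>c_qm$. Take $e=(1,1)$. For a point of $I$ outside $[0,r/\sqrt2]^2$, the disc has $\alpha\ge\frac32+\frac1\pi>1.8$. Its forward half-disc has $\alpha\ge1.5$, since a sector of angle $3\pi/4$ lies in $Q$. At most one point of $I$ lies in $[0,r/\sqrt2]^2$, and for it both quantities are at least $1$.

If $m=2$ then $\alpha(h)\ge2.8>2c_2$. If $m\ge3$, count the whole discs of the first three points and use $(*)$ for the others. This gives
\[
\alpha(\min\{3,h\})\ge3\cdot1.8+1.5(m-3)-0.8>c_3m.
\]

\step{Case 4: the discs meet exactly one side, and $m=2$.}
Here and in Case~5 let this side be the bottom. Let $g\le h$ be the sum of the indicators of the two upper half-discs. Their intersection lies in one half of the lens formed by the two discs, so it has $\alpha\le\frac43-\frac{\sqrt3}\pi<0.8$. For fixed $b\in(0,1)$, \pp2 applied to $\ln(1/b)g$ gives
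\[
\ln(1/b)\,\mu(h)\ge\nu\big(4(1-b)-0.8(1-b)^2-2H(a)-o(1)\big).
\]
Since $2c_2d_*=4.5a\nu$, we need the following inequality, with a uniform margin:
\[
4(1-b)-0.8(1-b)^2>2H(a)+4.5a\ln(1/b).
\]
The right side is convex in $a$, so it is enough to check the endpoints of an interval. For $a\in[0,0.3]$ take $b=\frac13$: the left side exceeds $2.31$, and the right side is less than $2.17$ at both endpoints. For $a\in[0.3,0.5]$ take $b=\frac23$: the corresponding bounds are $1.24$ and $1.23$.

\step{Case 5: the discs meet exactly one side, and $m\ge3$.}
We first show that if $g=\min\{q,h\}$ has $\alpha(g)\ge2q$, then
\begin{equation}\label{eq:root}
\sqrt{\mu(g)/d_*}\ge\sqrt{\alpha(g)}-(\sqrt2-1)\sqrt q-o(1).
\end{equation}
Put $A=\alpha(g)/q\ge2$, and define $b\in[a,1)$ by $AH(b)=2H(a)$. Since $A$ is bounded, $b$ is bounded away from $1$. By concavity $1-b^{g/q}\ge(1-b)g/q$, so \pp2 applied to $\ln(1/b)g/q$ gives $\mu(g)\ge(qAb-o(1))\nu$. The function
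\[
\frac{H(t^2)}{(1-t)^2}=\frac{\int_t^14u\ln(1/u)\,du}{\int_t^12(1-u)\,du}
\]
increases on $(0,1)$, because the ratio of the integrands does. Hence $1-\sqrt b\le\sqrt{2/A}\,(1-\sqrt a)$, that is, $\sqrt{Ab}\ge\sqrt A-\sqrt2+\sqrt{2a}$. Dividing by $\sqrt{2a}\le1$ gives $\sqrt{Ab/(2a)}\ge\sqrt A-\sqrt2+1$, and~\eqref{eq:root} follows.

Next let $v_1,\dots,v_l$ be the points of $I$ of height at most $r/\sqrt2$, from left to right, and let $h'$ be the sum of the indicators of their discs. We claim that
\begin{equation}\label{eq:row}
\alpha(\min\{2,h'\})\ge2l.
\end{equation}
Measure lengths in units of $r$. Write the height of $v_i$ as $\sin\phi_i$ with $0\le\phi_i\le\pi/4$. The disc of $v_i$ meets $Q$ in area $\pi/2+\phi_i+\sin\phi_i\cos\phi_i$. Keep only its part strictly between the vertical lines through $v_{i-1}$ and $v_{i+1}$, where these points exist. No point lies in three of the parts kept.

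By independence, the horizontal distance between $v_i$ and $v_{i+1}$ is at least $\cos(\max\{\phi_i,\phi_{i+1}\})$. A line at distance $\cos\phi$ from the centre of a unit disc cuts off area $\phi-\sin\phi\cos\phi$. So the total area discarded is at most $4\sum_i(\phi_i-\sin\phi_i\cos\phi_i)$, and the total area kept is at least
\[
l\pi/2+\sum_i(5\sin\phi_i\cos\phi_i-3\phi_i).
\]
Each summand is a concave function of $\phi_i\in[0,\pi/4]$ that is nonnegative at both endpoints. This proves~\eqref{eq:row}.

If $l=m$, then~\eqref{eq:root} with $q=2$ finishes the proof, as $\sqrt{2m}-(\sqrt2-1)\sqrt2>\sqrt{9m/8}$ for $m\ge3$. Otherwise add the remaining points in order of height. The disc $B$ of the first one has $\alpha(B)\ge3+2/\pi>3.6$, and $\min\{3,h'+1_B\}\ge\min\{2,h'\}+1_B$. By $(*)$, each further point contributes at least $2$. Hence $\alpha(\min\{3,h\})\ge2m+1.6$. By Cauchy--Schwarz,
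\[
\sqrt{4m/3}+(\sqrt2-1)\sqrt3\le\sqrt{2m+9(\sqrt2-1)^2}<\sqrt{2m+1.6},
\]
so~\eqref{eq:root} with $q=3$ finishes the proof.
\end{proof}

A \emph{fractional $f$-factor} of a graph $J$ is a function $w:E(J)\to[0,1]$ whose values on the edges at each vertex $v$ sum to $f(v)$. The third lemma provides such factors. Its reduction to independent sets follows an idea used for regular factors of star-free graphs by Egawa and Ota~\cite{EO} and by Ota and Tokuda~\cite{OT}.

\begin{lemma}\label{lem:factor}
There is $\xi>0$ such that the following holds. Let $J$ be a subgraph of $G$, not necessarily spanning, let $0\le\gamma\le\xi\nu$, and let $f:V(J)\to[d_*-\gamma,d_*+\gamma]$. Put $\ell(v):=d_G(v)+1-d_J(v)$, and suppose that
\[
\ell(v)\le\xi\nu\quad\text{and}\quad d_G(v)\ge d_*+2\ell(v)+3\gamma\qquad\text{for all }v\in V(J).
\]
Then $J$ has a fractional $f$-factor.
\end{lemma}

\begin{proof}
It suffices to show that, for all disjoint $S,T\subseteq V(J)$,
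\begin{equation}\label{eq:tutte}
\sum_{v\in T}y(v)\le f(S),\qquad\text{where }y(v):=f(v)-d_{J-S}(v).
\end{equation}
Indeed, apply the max-flow min-cut theorem to the bipartite double cover of $J$, and average the two copies of each edge. This gives a factor provided $f(A)-f(B)\le e_J(A,V(J)\setminus B)$ for all vertex sets $A,B$, where $e_J$ counts ordered adjacent pairs. That condition follows from~\eqref{eq:tutte} with $T=A\setminus B$ and $S=B\setminus A$, since $e_J(A,V(J)\setminus B)\ge e_J(T,V(J)\setminus S)$.

We may assume that $y(v)>0$ on $T$. The hypotheses give
\begin{equation}\label{eq:slack}
d_J(v)\ge f(v)+\ell(v)+2\gamma.
\end{equation}

\step{Case 1: $r\le r_0$.}
Choose $v_1\in T$ with $y(v_1)$ maximal, and remove $T_1:=T\cap B(v_1,r)$ from $T$. Repeat until nothing is left. This gives an independent set $v_1,v_2,\dots$ and a partition $T_1,T_2,\dots$ of $T$, with $\sum_{v\in T}y(v)\le\sum_i|T_i|y(v_i)$. Put $t_i:=\mu(B(v_i,r)\setminus S)$. Then
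\begin{equation}\label{eq:ti}
|T_i|\le t_i\le d_{J-S}(v_i)+\ell(v_i)=f(v_i)-y(v_i)+\ell(v_i).
\end{equation}
Consider one component of the union of the discs $B(v_i,r)$, with centres $v_1,\dots,v_m$ after relabelling, and let $S'$ be the part of $S$ in it. With $d^-:=d_*-\gamma$, it suffices to prove that $\sum_{i\le m}t_iy(v_i)\le d^-|S'|$.

If $m=1$, put $y=y(v_1)$ and $b=\ell(v_1)+2\gamma\le d^-$. By~\eqref{eq:slack} we have $|S'|\ge y+b$, so~\eqref{eq:ti} gives
\[
t_1y\le(d^-+b-y)y\le d^-y+b^2/4\le d^-|S'|.
\]

If $m\ge2$, take $q$ and $h$ from Lemma~\ref{lem:discs}, so that
\[
(1+c)c_qmd_*\le\mu(\min\{q,h\})\le q|S'|+\sum_{i\le m}t_i.
\]
Put $d^+:=d_*+2\xi\nu$. By~\eqref{eq:ti} and completing the square,
\[
t_iy(v_i)\le t_i(d^+-t_i)\le\frac{d^+}q(c_qd^+-t_i).
\]
For small $\xi$ we have $d^+\le(1+c/2)d_*$. Since $c_q/q\ge\frac14$, summing over $i$ gives
\[
\sum_{i\le m}t_iy(v_i)\le d^+|S'|-cmd_*^2/8.
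\]
This is at most $d^-|S'|$ for small $\xi$, because $(d^+-d^-)|S'|\le3\xi\nu\cdot16m\nu$.

\step{Case 2: $r>r_0$.}
Now $\nu=\Theta(n)$, $a=\frac12$, and \pp3 applies throughout $Q$. By Lemma~\ref{lem:low} we can fix $s>0$ with $|L(s)|\le d_*/2$, and we take $\xi\le s/4$. If $|S|\le s\nu/2$, then $T\subseteq L(s)$. Also $y(v)\le|S|$ by~\eqref{eq:slack}, so $\sum_{v\in T}y(v)\le|S|d_*/2\le f(S)$.

Suppose that $|S|>s\nu/2$. For $u,v\in Q$, let $\kappa(u,v)$ be the proportion of the four choices of signs for which $(\pm v_x,\pm v_y)$ is within distance $r$ of $u$ on the torus $(\mathbb R/2\mathbb Z)^2$. The function $\kappa$ is symmetric. None of these four points is closer to $u$ than $v$ itself. So $\kappa(u,v)=0$ if $\|u-v\|>r$, and $\frac14\le\kappa(u,v)\le1$ otherwise. The four reflections of $Q$ tile the torus, so
\[
\int_Q\kappa(u,z)\,dz=\tfrac14\area\big(B(0,r)\cap[-1,1]^2\big)=d_*/n\qquad\text{for every }u\in Q.
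\]
By \pp3, $\sum_{v\in V}\kappa(u,v)=d_*+o(n)$ for every $u$. Write $\kappa(A,B)$ for the sum of $\kappa$ over $A\times B$. Then $\kappa(S,T)+\kappa(S,S)\le d_*|S|+o(n^2)$, and therefore
\[
\sum_{v\in T}d_{J-S}(v)\ge\kappa(T,V\setminus S)-\xi\nu n\ge d_*(|T|-|S|)+\kappa(S,S)-\xi\nu n-o(n^2).
\]
As $Q$ can be cut into $O(1)$ sets of diameter at most $r$, we have $\kappa(S,S)=\Omega(|S|^2)=\Omega(n^2)$, with a constant independent of $\xi$. Since $f(T)-f(S)\le d_*(|T|-|S|)+\xi\nu n$, inequality~\eqref{eq:tutte} follows for small $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Let $k=\lfloor\delta(G)/2\rfloor$, so that $2k=d_*+o(\nu)$. Apply Lemma~\ref{lem:cells} with $x=\tau$. Every cell is then linked to a cell of $\Gamma$. We choose further constants in the following order, each in terms of the earlier ones: $K$ large, $\eps$ small, $\beta:=\eps/K$, $\eps'$ small, an integer $N$ large, and $\zeta'$ small.

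\step{Step 1: exceptional vertices.}
Cut each cell into $N^2$ congruent subcells. Let $Y=Y_1\cup Y_2\cup Y_3$, where
\begin{itemize}
\item $Y_1=L(\eps)$;
\item $Y_2$ consists of the vertices whose distance from some vertex of $L(\eps')$ lies in $[(1-\eps')r,r]$;
\item $Y_3$ consists of the vertices outside $Y_1\cup Y_2$ whose subcell has fewer than $\zeta'\nu$ such vertices.
\end{itemize}
A disc of radius $r$ contains at most $\beta\nu$ vertices of each $Y_i$. For $Y_1$ this is Lemma~\ref{lem:low}. By the same lemma, the part of $Y_2$ in the disc is covered by $O(1)$ annuli of radius $O(r)$ and width $O(\eps'r)$, so~\eqref{eq:upper} applies. For $Y_3$ it follows from the choice of $\zeta'$.

Partition $V$ into \emph{classes}: the singletons of $Y$, and the nonempty intersections of $V\setminus Y$ with subcells. The latter are called \emph{large}, and have at least $\zeta'\nu$ vertices. Let $G'$ consist of the edges of $G$ inside classes and between fully joined classes. By the definition of $Y_2$, a vertex of $L(\eps')$ keeps all its edges in $G'$. Any other vertex loses only neighbours in an annulus of width $O(r/N)$, hence at most $\eps'\nu/2$ of them by~\eqref{eq:upper}. Therefore $\delta(G')\ge2k$.

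Orient $G'[Y]$ acyclically. Its degrees are at most $3\beta\nu\le k$. So we can add oriented edges of $G'$ between $Y$ and $V\setminus Y$ until every vertex of $Y$ has in-degree and out-degree exactly $k$. Call the resulting oriented graph $F$.

\step{Step 2: balancing.}
Let $J=G'-Y$. For each $v\in V$ choose a cell of $\Gamma$ linked to the cell of $v$, and let $\Gamma_v$ be its set of vertices outside $Y$. Every cell of $\Gamma$ has at least $\zeta\nu/2$ vertices outside $Y$.

For each arc $u\to v$ of $F$, send one unit of flow back in three stages: from $v$ to $\Gamma_v$, from $\Gamma_v$ to $\Gamma_u$ along a path given by Lemma~\ref{lem:cells}(i), and from $\Gamma_u$ to $u$. In each cell visited, spread the flow evenly over the vertices outside $Y$, ignoring any flow from a vertex to itself. Together with $F$ this is a circulation. For $v\in Y$ it includes $k$ units from $v$ to $\Gamma_v$ and $k$ units from $\Gamma_v$ to $v$. Delete these. We still have a circulation, and the added flow now uses only edges of $J$.

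A vertex outside $Y$ lies on at most $3\beta\nu$ arcs of $F$, so the first and third stages put flow $O(\beta)$ on each edge. In the second stage an edge is used only for arcs within distance $O(r)$. There are $O(\beta\nu^2)$ of these, and each contributes $O(\nu^{-2})$. Finally, add flow $\beta$ in both directions on every edge of $J$.

Call the whole circulation, including $F$, $\varphi$, and let $\varphi^+(v)$ be its outflow at $v$. There is a constant $C_0$, depending only on $\tau$, such that each edge of $J$ carries at most $C_0\beta$ in its two directions together, and $\varphi^+(v)\le C_0\beta\nu$ for $v\notin Y$.

\step{Step 3: filling up the degrees.}
Put $\lambda=1-(C_0+1)\beta$ and $f(v)=2(k-\varphi^+(v))/\lambda$ for $v\in V(J)$. Then $|f(v)-d_*|\le\gamma:=C_1\beta\nu$, where $C_1$ depends only on $\tau$. In the notation of Lemma~\ref{lem:factor} we have $\ell(v)\le4\beta\nu$. Since $v\notin Y_1$, we also have $d_G(v)>d_*+K\beta\nu$. So if $K\ge8+3C_1$ and $\eps$ is small, that lemma gives a fractional $f$-factor $w$ of $J$.

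Add $\lambda w/2$ to $\varphi$ in both directions on each edge of $J$. Now every vertex has inflow and outflow exactly $k$. Each edge of $J$ carries at least $\beta$ in each direction, and at most $1-\beta$ in total.

\step{Step 4: rounding and splitting.}
Consider the matrix, indexed by the classes, whose $(P,P')$ entry is the total flow from $P$ to $P'$. Its row and column sums at $P$ equal $k|P|$. By integrality of network flows, its entries can be rounded up or down to give an integer matrix $A$ with the same sums. Entries involving a singleton of $Y$ count arcs of $F$, and are unchanged. For distinct fully joined large classes $P,P'$ and large $n$,
\begin{gather*}
A(P,P')+A(P',P)\le(1-\beta)|P||P'|+2\le|P||P'|,\\
A(P,P')\ge\lfloor\beta(\zeta'\nu)^2\rfloor\ge k.
\end{gather*}
Similarly $A(P,P)\le(1-\beta)\binom{|P|}2+1\le\binom{|P|}2$ for each large class $P$.

Let $R$ be the graph on the large classes whose edges are the fully joined pairs. It is connected, because $\Gamma$ is connected, each cell of $\Gamma$ contains a large class, and each cell is linked to a cell of $\Gamma$. Let $A_R$ be its adjacency matrix, extended by zeros to all classes. Then $A-kA_R$ is a nonnegative integer matrix whose row and column sums at $P$ equal $k(|P|-d_R(P))$, where $d_R(P)=0$ for singletons. View it as a bipartite multigraph, split each vertex into vertices of degree $k$, and apply K\"onig's edge-colouring theorem. This writes it as a sum of $k$ nonnegative integer matrices with row and column sums $|P|-d_R(P)$. Add $A_R$ to each of them.

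We obtain $A=A_1+\dots+A_k$, where each $A_i$ is a directed multigraph in which $P$ has in-degree and out-degree $|P|$. Each $A_i$ contains $R$. Moreover, since $F[Y]$ is acyclic, following outgoing arcs of $A_i$ from a singleton of $Y$ leads to a large class. So each $A_i$ is connected. After forgetting the orientations, Theorem~\ref{thm:detach} gives $k$ edge-disjoint Hamilton cycles.
\end{proof}

Only the nearly complete graphs remain. They are a direct application of Hilton's method.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $U$ be the set of vertices of degree $n-1$, let $Y$ be its complement, and let $k=\lfloor\delta/2\rfloor$. Then $|Y|\le k$ and $|Y|\le|U|$. We apply Theorem~\ref{thm:detach} to the partition into $U$ and the singletons of $Y$. Colour the edges inside $Y$ properly with $k$ colours. In each colour, join each $v\in Y$ to $U$ once or twice, so that its degree becomes two. This gives $U$ an even degree of at most $2|Y|$, which we raise to $2|U|$ by adding loops. Each colour class is connected.

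Write $d_Y(v)$ for the number of neighbours of $v$ in $Y$. A vertex $v\in Y$ sends $2k-d_Y(v)\le|U|$ edges to $U$ in total. Twice the total number of loops is
\[
2k|U|-\sum_{v\in Y}(2k-d_Y(v))\le(n-1)(|U|-|Y|)+|Y|(|Y|-1)=|U|(|U|-1).
\]
So the hypotheses of Theorem~\ref{thm:detach} hold.
\end{proof}

\section{Concluding remarks}

We have shown that, w.h.p., the minimum degree determines the largest packing of Hamilton cycles throughout the evolution of the random geometric graph. Our proof is specific to the Euclidean plane, because Lemma~\ref{lem:discs} uses the numerical values of certain areas and angles. The reflection argument of Lemma~\ref{lem:factor} has no such restriction, and the case of fixed $k$ is known more generally~\cite{MPW}. This suggests the following.

\begin{conjecture}
Theorem~\ref{thm:main} holds for uniform points in $[0,1]^d$ with the $l_p$-norm, for all fixed $d\ge2$ and $1<p\le\infty$.
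\end{conjecture}

We also made essential use of the boundary of the square. For $r\to0$ it keeps the minimum degree below about a quarter of the average degree. On the torus the two are asymptotically equal once $nr^2/\ln n\to\infty$, and a packing of $\lfloor\delta/2\rfloor$ Hamilton cycles would have to use almost every edge.

\begin{question}
Does Theorem~\ref{thm:main} hold for uniform points on the two-dimensional torus?
\end{question}

\end{document}
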